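# Domain size, lifetime and exact finite-size scaling of one-dimensional transient patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transient-pattern model of Amengual, Hernández-García and San Miguel with Gaussian initial fluctuations of amplitude $\epsilon$. Their simulations indicated that the structure factor of a system of size $L$ scales as $L^{-1/2}$, and that this law fails below a domain size which they did not calculate. We prove the law, with an explicit error, up to times $L^{1/5}$. For weak fluctuations we solve the nonlinear stage in which the pattern saturates. Its phase is the argument of a complex Gaussian field varying over a length $l\propto[\ln(1/\epsilon)]^{1/2}$. Although unstable, the pattern survives for all times short compared with $l$, or with $l^2/L$ in a small commensurate system. Its structure factor is a time-independent function of the scaled wavenumber and of $L/l$. This function interpolates between a single Bragg peak and the $L^{-1/2}$ law, and in the latter limit we obtain it explicitly.

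## I. INTRODUCTION

A system leaving an unstable homogeneous state may pass through a long-lived periodic pattern before it becomes homogeneous again. The magnetic Fréedericksz transition in nematics is the standard example. Amengual, Hernández-García and San Miguel [1] described such transients by

$$
\dot\theta=\Gamma(\partial_x^2\theta+\theta-\theta^3),\qquad \Gamma=a-\partial_x^2, \tag{1}
$$

on a ring of length $L$. We have scaled out their cubic coefficient, and we assume $0<a<1$. The amplifying factor of the mode $q$ is

$$
\omega(q)=\omega_m-(q^2-q_m^2)^2,\qquad q_m^2=\frac{1-a}{2},\qquad \omega_m=\frac{(1+a)^2}{4}. \tag{2}
$$

The main finding of Ref. [1] concerns the structure factor, averaged over initial conditions,

$$
S(q,t,L)=\mathbb E\left|\frac1L\int_0^L\theta(x,t)e^{-iqx}dx\right| .
$$

Simulations and a picture of independent domains led to the law $S=L^{-1/2}F(q,t)$, which broke down for systems no larger than one domain. The authors suggested that the domain size depends on the initial amplitude and on $\omega(q)$. Neither this size nor $F$ was calculated.

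We answer three questions. The first is whether the law follows from (1). Theorem 1 proves it for every initial amplitude $\epsilon\le1$, including the coarsening stage up to $t=L^{1/5}$.

The second is what the domains are and how long they last. As $\epsilon\to0$, the pattern saturates near the time $T$ and is coherent over the length $l$, where

$$
l=\frac{4}{1+a}\sqrt{(1-a)\ln\frac1\epsilon},\qquad T=\frac1{\omega_m}\ln\frac{\sqrt l}{2\epsilon}. \tag{3}
$$

Theorems 2 and 4 give the solution through saturation and for a further time $o(l)$, or $o(l^2/L)$ in a small commensurate system.

The third is the form of the scaling function and of its breakdown. Theorem 3 gives both:

$$
S\simeq\psi_1\,\mathcal F\big((q-q_m)l,\;L/l\big).
$$

Here $\psi_1$ is the first harmonic of the periodic solution of wavenumber $q_m$, and $\mathcal F$ contains no parameter of the model. Theorems 2–4 assume $a<7/9$, which includes the value $a=0.002$ used in Ref. [1].

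Earlier rigorous work on finite-wavenumber instabilities with small data follows the solution while it stays close to the linear one [2]. Saturation has been treated for the Allen–Cahn equation, by Hairer, Lê and Rosati [3] and, with additive noise, in Ref. [4]. The Gaussian field and the logarithmic length of Ref. [3] are the real counterparts of ours. In that problem the fastest mode saturates at a stable state and a maximum principle holds. Equation (1) has neither property. The recent central limit theorem of Ref. [5], for the cubic heat equation, also rests on the maximum principle. Results on slow wall motion [6] start from configurations in which the walls have already formed.

Several ingredients have antecedents in physics. Writing the solution as a nonlinear function of the linear one is the idea of Kawasaki, Yalabik and Gunton [7]. Ref. [1] considered it inapplicable here, and we show that a version of it is asymptotically exact. Lythe [8] found a logarithmic length for slowly ramped instabilities. Saturation at fixed wavelength before coarsening was studied in Ref. [9] for the Cahn–Hilliard equation. The correlation function of a Gaussian phase is familiar from vector ordering [10].

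Our lifetime estimate uses analyticity, as do proofs of modulation equations [11]. Those proofs start from a developed pattern that is analytic in a whole strip. A random envelope comes arbitrarily close to zero somewhere in a large system, so we need a local argument that also covers the growth stage.

Section II establishes general properties of (1). Section III proves the lifetime estimate. Sections IV and V treat large and small systems.

## II. GENERAL PROPERTIES OF THE MODEL

Functions on a ring are extended periodically to the line. We write $\|u\|$ and $\|u\|_1$ for the $L^2$ and $H^1$ norms, and set

$$
\|u\|_{-1}^2=\langle u,\Gamma^{-1}u\rangle,\qquad \|u\|_{\rm ul}=\sup_y\|u\|_{H^1(y,y+1)} .
$$

The last norm controls $\sup|u|$. Positive constants $c,C$ may change from line to line and never depend on $L$, $t$ or $\epsilon$.

### A. Estimates independent of system size

The first two lemmas use weighted energies, a standard tool for extended systems [12].

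**Lemma 1.** *Solutions of (1) are global and obey $\|\theta(t)\|_{\rm ul}\le C(1+\|\theta(0)\|_{C^1}^2)$. For $t\ge1$ they obey $\|\theta(t)\|_{\rm ul}\le M_0$, where $M_0$ depends only on $a$.*

*Proof.* Let $\rho=1/\cosh\nu(x-y)$ with $\nu\le1$, so that $|\rho'|,|\rho''|\le\nu\rho$. Put $\mu=\theta_{xx}+\theta-\theta^3$ and

$$
\mathcal E=\int\rho\left[\tfrac12\theta_x^2+\tfrac14(\theta^2-1)^2\right],\qquad \mathcal D=\int\rho\,(\theta_{xx}^2+\theta^6).
$$

Integration by parts gives

$$
\dot{\mathcal E}=-\int(\rho\mu+\rho'\theta_x)\Gamma\mu\le-\int\rho(a\mu^2+\mu_x^2)+C\nu\int\rho(\mu^2+\mu_x^2+\theta_x^2+\theta_{xx}^2).
$$

It also gives

$$
\int\rho(\theta_{xx}-\theta^3)^2=\mathcal D+6\int\rho\theta^2\theta_x^2-\tfrac12\int\rho''\theta^4,\qquad
\int\rho\theta_x^2=-\int\rho\theta\theta_{xx}+\tfrac12\int\rho''\theta^2 .
$$

Hence $\int\rho\mu^2\ge\mathcal D/4-C\int\rho$ and $\int\rho\theta_x^2\le C(\mathcal D+\int\rho)$, with $C$ independent of $\nu$. Fixing $\nu$ small, we get $\dot{\mathcal E}\le C-c\mathcal D$.

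Hölder's inequality and the last identity give $\mathcal E\le C(1+\mathcal D^{2/3})$. Thus $\dot{\mathcal E}\le C-c\mathcal E^{3/2}$, and $\mathcal E(t)\le C+\min\{\mathcal E(0),Ct^{-2}\}$ uniformly in $y$. ∎

**Lemma 2.** *Let $\theta$ solve (1), let $\tilde\theta$ solve (1) with an extra term $\mathcal R$ on the right, and put $w=\theta-\tilde\theta$. Assume one of the following:*

*(i) both functions live on a ring, and $\rho=1$;*

*(ii) both live on the line with $\|\cdot\|_{\rm ul}\le M$, where $M\ge1$, and $\rho=1/\cosh\nu x$, where $\nu=\nu_0M^{-2}$ and $\nu_0(a)$ is small.*

*Then*

$$
\frac{d}{dt}\|\rho w\|_{-1}^2\le\tfrac52\omega_m\|\rho w\|_{-1}^2+C\|\Gamma^{-1}(\rho\mathcal R)\|^2 . \tag{4}
$$

*In case (ii) one also has*

$$
|w(0,t)|\le C(M\nu^{-1/2})^{3/4}\|\rho w\|_{-1}^{1/4}. \tag{5}
$$

*Proof.* Write $\theta^3-\tilde\theta^3=pw$, where $p\ge0$. The function $u=\rho w$ satisfies

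$$
\dot u=(\Gamma-K)(u_{xx}+Ku+u-pu)-\rho\mathcal R .
$$

Here $K=0$ in case (i), and $K=2\nu\tanh(\nu x)\partial_x+\nu^2$ in case (ii). We pair this equation with $\Gamma^{-1}u$ and drop the term $-\int pu^2$.

Since $\|Ku\|+\|K^*\Gamma^{-1}u\|_1\le C\nu\|u\|_1$, the terms containing $K$ contribute at most $C\nu M^2\|u\|_1^2=C\nu_0\|u\|_1^2$. Since $1-q^2\le\omega_m/(a+q^2)$, we have

$$
-\|u_x\|^2+\|u\|^2\le\tfrac54\omega_m\|u\|_{-1}^2-c\|u\|_1^2 .
$$

For small $\nu_0$, Young's inequality gives (4). The bound (5) follows from $\sup|u|\le C\|u\|_{-1}^{1/4}\|u\|_1^{3/4}$. ∎

### B. Saturation of the fastest mode

Assume $a<7/9$, that is, $3q_m>1$. Let $\mathcal X$ be the space of complex $2\pi$-periodic $H^5$ functions of a phase $\phi$ that contain only odd harmonics. Put

$$
d=q_m\partial_\phi,\qquad Q(z)=a-z^2,\qquad P(z)=Q(z)(1+z^2).
$$

For $\theta=V(q_mx,s)$, Eq. (1) becomes

$$
\partial_sV=P(d)V-Q(d)V^3 . \tag{6}
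$$

Its flow $\Phi_s$ on $\mathcal X$ is holomorphic where defined. By (2), the operator norms obey

$$
|e^{sP(d)}d^j|\le C(1+s^{-j/4})e^{\omega_ms},\qquad 0\le j\le3. \tag{7}
$$

Contraction in the integral form of (6) gives $|\Phi_sV|_{\mathcal X}\le2|V|_{\mathcal X}e^{\omega_ms}$ as long as the right side is small. The same contraction on a half-line $(-\infty,s_-]$ gives a unique solution with

$$
U(\phi,s)=e^{\omega_ms}\cos\phi+O(e^{3\omega_ms})\qquad(s\to-\infty).
$$

It is real and even in $\phi$. By Lemma 1 and parabolic smoothing, it extends to all $s$ with bounded derivatives.

Along $U$ the Lyapunov functional $\int(\frac12q_m^2V_\phi^2-\frac12V^2+\frac14V^4)\,d\phi$ decreases from zero. Therefore $U$ approaches the set of nonzero stationary solutions. Up to translation, $\theta''+\theta-\theta^3=0$ has one nonconstant periodic solution for each fundamental wavenumber in $(0,1)$, and no others. As $3q_m>1$, the only nonzero real even stationary solutions in $\mathcal X$ are $\pm\psi$. Here

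$$
\psi(\phi)=\sum_{n\ {\rm odd}}\psi_ne^{in\phi}
$$

decreases on $[0,\pi]$ and vanishes at $\pi/2$, so $\psi_1>0$.

The functional is nonnegative on real functions in $\mathcal X$ that have no first harmonic. The first harmonic of $U$ therefore never vanishes, and $U\to\psi$ as $s\to\infty$. We define the bounded *saturation function*

$$
\Psi(e^{\omega_ms+i\phi})=U(\phi,s),\qquad\Psi(0)=0 . \tag{8}
$$

The solution $\psi$ is unstable under (1), but it is stable within $\mathcal X$. The next lemma extends this to the whole orbit. Let $\alpha(s)=\min\{1,e^{\omega_ms}\}$.

**Lemma 3.** *There are $\eta_0>0$ and $C_0\ge1$ such that, for all $s_1\le s_2$, the map $\Phi_{s_2-s_1}$ is holomorphic on the complex ball $|V-U(s_1)|_{\mathcal X}<\eta_0\alpha(s_1)$. Its derivative there is bounded by $C_0\alpha(s_2)/\alpha(s_1)$.*

*Proof.* The linearization at $\psi$ is $-Q(d)H$, with $H=-d^2-1+3\psi^2$.

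Even functions in $\mathcal X$ correspond to Neumann–Dirichlet conditions on $[0,\pi/2]$. There $\psi$ is a positive zero mode of $H-2\psi^2$, so $H>0$. Odd functions correspond to Dirichlet–Neumann conditions. There $-\psi'$ is a positive zero mode of $H$, hence its simple ground state.

The operator $-Q(d)H$ has compact resolvent and is self-adjoint for the scalar product $\langle\cdot,Q(d)^{-1}\cdot\rangle$. Its spectrum is therefore negative, apart from a simple zero eigenvalue. The kernel is tangent to the family of equilibria $\psi(\cdot+z)$, with $z$ small and complex.

We use the generalized principle of linearized stability [13]. It states that an equilibrium of a parabolic equation is Lyapunov stable under three conditions: it lies on a finite-dimensional $C^1$ manifold of equilibria tangent to the kernel of the linearization, zero is a semisimple eigenvalue, and the remaining spectrum has negative real part. Orbits starting in a small complex ball around $\psi$ are thus uniformly bounded for all time.

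Now divide the time axis into $s\le s_-$, $s_-\le s\le s_+$ and $s\ge s_+$, with $s_-$ very negative and $s_+$ very large. For $s_1,s_2$ in the same part, a ball of radius $c\alpha(s_1)$ around $U(s_1)$ is mapped into a ball of radius $C\alpha(s_2)$. This follows, respectively, from the small-data bound, from continuous dependence, and from the stability just proved. Cauchy's estimate bounds the derivative on the ball of half the radius. Composing at most three such maps proves the lemma. ∎

## III. LIFETIME OF A MODULATED PATTERN

We now show that a small wave with an analytic envelope saturates along $U$. It then stays near $\psi$ for a time proportional to the radius over which the envelope is nearly constant. The statement is deterministic.

**Proposition.** *Let $a<7/9$. There are positive constants $\eta,\nu,c_0,\tau_*,c,C$, depending only on $a$, with the following property. Let $\theta$ solve (1) on any ring, let $t_0\ge1$, and put $\rho=1/\cosh\nu x$. Let $B$ be entire and bounded on the real axis, with $B(0)=e^{-\omega_m\tau+i\beta}$. Suppose that $\tau_*\le\tau\le c_0R$ and*

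$$
\sup_{x\in\mathbb C,\,|x|<R}|B'(x)|\le\frac{\eta|B(0)|}{R},\qquad
\big\|\rho\,[\theta(t_0)-{\rm Re}(Be^{iq_mx})]\big\|_{-1}\le e^{-2\omega_m\tau}. \tag{9}
$$

*Then, for $0\le t-t_0\le5\tau/4$,*

$$
\big|\theta(0,t)-\Psi\big(B(0)e^{\omega_m(t-t_0)}\big)\big|\le C\left(\frac\tau R+e^{-c\tau}\right). \tag{10}
$$

*Proof.* Put $s=t-t_0-\tau$. Within this proof $U$ denotes $U(\cdot+\beta,s)$, to which Lemma 3 applies equally.

*Step 1. A truncated two-scale equation.* For a holomorphic function $W$ of $x$ with values in $\mathcal X$, let $[W]_r=\sup_{|x|<r}|W(x)|_{\mathcal X}$. All radii will lie in $[R/2,R]$.

Put $J=\lfloor R\rfloor$. Let $\Pi_J$ be the de la Vallée-Poussin mean, which multiplies the $n$th Taylor coefficient by $\min\{1,(2-n/J)_+\}$. It is twice one Fejér mean minus another, so its norm is at most 3 on every disc.

Define $D=\Pi_J\partial_x$, which equals $\Pi_J\partial_x\Pi_{2J}$. Bernstein's inequality for polynomials of degree at most $4J$ gives the second of the bounds

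$$
[DW]_r\le3[\partial_xW]_r,\qquad [DW]_r\le C[W]_r. \tag{11}
$$

We solve

$$
\partial_sW=P(d+D)W-Q(d+D)W^3,\qquad
W|_{s=-\tau}=\tfrac12\big[B(x)e^{i\phi}+\overline{B(\bar x)}e^{-i\phi}\big]. \tag{12}
$$

The solution is real for real $x$. If $D$ were $\partial_x$, then $W(q_mx,x,s)$ would solve (1) exactly.

*Step 2. One unit of time.* Put $\eta_1=\eta_0/(2C_0)$. Suppose that, at some time $s$, $[W-U]_r\le\eta_1\alpha(s)$ and $[\partial_xW]_r$ is sufficiently small. We claim that the solution exists for one more unit of time and that

$$
[W(s+h)-\Phi_hW(s)]_r\le C[\partial_xW(s)]_r,\qquad0\le h\le1 . \tag{13}
$$

Here $\Phi_h$ acts at each $x$ separately.

By Lemma 3, $W^0=\Phi_hW(s)$ is bounded, and $[\partial_xW^0]_r\le C[\partial_xW(s)]_r$. Its residual in (12) is a sum of terms $d^iD^jW^0$ and $d^iD^j[(W^0)^3]$, with $i\le3$ and $j\ge1$. By (7) and (11), their contribution to the integral equation for $W-W^0$ is at most $C[\partial_xW(s)]_r$.

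The other terms of that integral equation are Lipschitz on bounded sets, with the integrable kernel $C(h-h')^{-3/4}$. Contraction in a norm weighted exponentially in $h$ proves (13).

*Step 3. Iteration on shrinking discs.* This step follows the abstract Cauchy–Kovalevskaya method [14]. Put $s_n=-\tau+n$, $W_n=W(s_n)$, $\alpha_n=\alpha(s_n)$ and

$$
r_n=R-\lambda n,\qquad y_n(r)=[\partial_xW_n]_r/\alpha_n .
$$

The constant $\lambda\ge2$ is fixed below. We take $c_0$ so small that $r_n\ge3R/4$ for $n\le5\tau/4+1$. For these $n$ and for $R/2\le r<r_n$, we prove by induction that

$$
y_n(r)\le\frac{K_1\eta}{\sqrt{R\,(r_n-r)}},\qquad [W_n-U(s_n)]_r\le\eta_1\alpha_n . \tag{14}
$$

By (9) we have $y_0(R)\le C_2\eta/R$ and $[W_0-U(s_0)]_R\le C\alpha_0(\eta+\alpha_0^2)$. Choose $K_1=2C_0C_2$. Then (14) holds for $n=0$ if $\eta$ is small and $\tau_*$ is large.

Assume (14) for all $j<n$. At any radius $r'\le r_j-1$, Step 2 applies to $W_j$. Both $W_{j+1}$ and $\Phi_1W_j$ then lie in the ball of Lemma 3 around $U(s_{j+1})$. Consequently

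$$
\Delta_j=\Phi_{n-j-1}W_{j+1}-\Phi_{n-j}W_j\quad\text{obeys}\quad[\Delta_j]_{r'}\le C_1\alpha_ny_j(r'),
$$

with $C_1$ independent of $\lambda$ and $\eta$. These differences telescope:

$$
W_n=\Phi_nW_0+\sum_{j<n}\Delta_j. \tag{15}
$$

Differentiate (15) at a radius $r<r_n$, and apply Cauchy's estimate to $\Delta_j$ with $r'=(r+r_j)/2\le r_j-1$. This gives

$$
y_n(r)\le\frac{C_0C_2\eta}{R}+\frac{2^{3/2}C_1K_1\eta}{\sqrt R}\sum_{j<n}(r_j-r)^{-3/2}
\le\left(\frac12+\frac{2^{5/2}C_1}{\lambda}\right)\frac{K_1\eta}{\sqrt{R(r_n-r)}} .
$$

The choice $\lambda=\max\{2,12C_1\}$ gives the first bound in (14).

Since $\sum_{j<n}(r_j-r)^{-1/2}\le2\sqrt R/\lambda$, Eq. (15) also gives

$$
[W_n-U(s_n)]_r\le C\alpha_n(\eta+\alpha_0^2).
$$

This is the second bound, for $\eta$ small and $\tau_*$ large. The induction is complete.

At $r=R/2$, (14) gives $y_j\le2K_1\eta/R$. At $x=0$, the initial difference from $U$ is $O(\alpha_0^3)$. Equations (15) and (13) therefore yield, on the whole time interval,

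$$
|W(\cdot,0,s)-U(\cdot,s)|_{\mathcal X}\le C\big(\tau/R+e^{-2\omega_m\tau}\big). \tag{16}
$$

*Step 4. Comparison with the true solution.* Let $\chi$ be a smooth cutoff with uniformly bounded derivatives, equal to 1 for $|x|\le R/8$ and to 0 for $|x|\ge R/4$. Put

$$
\tilde\theta(x,t)=\chi(x)W(q_mx,x,s).
$$

By Cauchy's estimates and Lemma 1, both $\tilde\theta$ and $\theta$ have $\|\cdot\|_{\rm ul}\le M$ for some $M=M(a)$. This fixes $\nu$ through Lemma 2. The residual $\mathcal R$ of $\tilde\theta$ is bounded by $C$ everywhere.

For $|x|\le R/8$ the residual is a sum of terms $d^i(D^j-\partial_x^j)Y$, with $Y=W$ or $W^3$, $i\le3$ and $j\le4$. The Taylor coefficients of $(D^j-\partial_x^j)Y$ vanish up to degree $J-4$. The coefficient of degree $n$ is at most $C(n+4)^4(R/2)^{-n}$. Hence $|\mathcal R|\le CJ^42^{-J}$ there, and

$$
\|\rho\mathcal R\|\le Ce^{-cR}.
$$

At time $t_0$,

$$
\theta-\tilde\theta=\chi[\theta-{\rm Re}(Be^{iq_mx})]+(1-\chi)\theta .
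$$

Integrating (4) and using (9), we obtain

$$
\|\rho(\theta-\tilde\theta)\|_{-1}^2\le Ce^{25\omega_m\tau/8}\big(e^{-4\omega_m\tau}+e^{-cR}\big)\le Ce^{-7\omega_m\tau/8},
$$

after decreasing $c_0$ if necessary. Together with (5) and (16), this proves (10). ∎

## IV. TRANSIENT DYNAMICS FOR LARGE SYSTEMS

The initial condition is white noise on the ring, convolved with $\epsilon g$:

$$
\theta(x,0)=\epsilon L^{-1/2}\sum_{q\in2\pi\mathbb Z/L}\hat g(q)\,\xi_q\,e^{iqx},\qquad0<\epsilon\le1 . \tag{17}
$$

Here $g$ is real, even, smooth and compactly supported, with $\hat g(q_m)=1$. The $\xi_q=\bar\xi_{-q}$ are otherwise independent standard Gaussian variables, complex for $q\neq0$. Constants may now depend on $g$.

Ref. [1] used random phases and a fixed amplitude per mode. The choice (17) keeps the variance of the field fixed as $L$ grows.

### A. The finite-size scaling law

**Theorem 1.** *Let $0<a<1$. For every $\epsilon\le1$ and $t\ge1$ there is a function $F(q,t)$, continuous in $q$, such that*

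$$
\big|L^{1/2}S(q,t,L)-F(q,t)\big|\le C\,t^{2/3}L^{-1/6}\ln^4L . \tag{18}
$$

*This holds for all $L\ge L_0(a,g)$, $1\le t\le L^{1/5}$ and allowed $q\ne0$. Moreover $F=(\pi\hat G)^{1/2}/2$, where $G(x,t)$ is the infinite-size limit of $\mathbb E\,\theta(x,t)\theta(0,t)$.*

We need a quantitative form of the Gaussian argument of Ref. [1].

**Lemma 4.** *Let $Y$ be a centered complex random field on a ring of length $L$, with $|Y|\le M$. Suppose its restrictions to sets at distance at least $R$ are independent, where $2\le R\le L^{1/4}$. If the law of $I=L^{-1/2}\int Y$ is rotation invariant, then*

$$
\Big|\mathbb E|I|-\tfrac{\sqrt\pi}{2}(\mathbb E|I|^2)^{1/2}\Big|\le C_M(R^4/L)^{1/6}.
$$

*Proof.* Cut the ring into arcs of length between $R$ and $2R$. This writes $X={\rm Re}\,I$ as $\sum X_i$, with $|X_i|\le2MRL^{-1/2}$ and a dependency graph of degree two. Let $\sigma^2=\mathbb EX^2$.

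Stein's bound for such sums [15] states that the Wasserstein distance between $X/\sigma$ and a standard normal variable is at most

$$
C\sigma^{-3}\sum\mathbb E|X_i|^3+C\sigma^{-2}\Big(\sum\mathbb EX_i^4\Big)^{1/2}.
$$

With $\delta=R^2L^{-1/2}\le1$, this gives

$$
\big|\mathbb E|X|-\sigma\sqrt{2/\pi}\big|\le\min\{\sigma,\;C_M\delta(\sigma^{-2}+\sigma^{-1})\}\le C_M\delta^{1/3}.
$$

Rotation invariance gives $\mathbb E|I|=\frac\pi2\mathbb E|X|$ and $\mathbb E|I|^2=2\sigma^2$. ∎

*Proof of Theorem 1.* Put $R=t\ln^6L$. For each $x$, close the arc of length $R$ centered at $x$ into a ring, keeping the white noise it carries. Let $Y(x)$ be the value at $(x,t)$ of the solution on that ring.

The field $Y$ is stationary. It is centered, by the symmetry $\theta\to-\theta$, and bounded, by Lemma 1. Its restrictions to sets at distance $R$ are independent.

The two initial conditions agree within distance $R/3$ of $x$. By the Gaussian tail bound on unit intervals, both have $C^1$ norm at most $\ln L$, except with probability $CLe^{-c\ln^2L}$. Outside this event, Lemma 2(ii), centered at $x$, applies with $M=C\ln^2L$. Then $\nu R\ge ct\ln^2L$, and (4) and (5) give

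$$
|\theta(x,t)-Y(x)|\le CM\nu^{-1/2}e^{Ct-\nu R/12}.
$$

On the exceptional event both fields are bounded, because $t\ge1$. For large $L$ it follows that

$$
\mathbb E|\theta(x,t)-Y(x)|^2\le Ce^{-c\ln^2L}. \tag{19}
$$

The same estimate, with the same $R$, holds on every ring of length $L'\in[L,2L]$. The covariance of $Y$ at separations up to $L'/2$ does not depend on $L'$. Hence the functions

$$
G_L(x)=\mathbf 1_{|x|\le L/2}\,\mathbb E\,\theta(x,t)\theta(0,t)
$$

satisfy $\|G_L-G_{L'}\|_{L^1\cap L^\infty}\le CLe^{-c\ln^2L}$. Summing over dyadic scales shows that $G_L$ converges to a limit $G$, with $\|G_L-G\|_{L^1}\le C/L$.

For allowed $q$, $\hat G_L(q)$ is the mean square modulus of $L^{-1/2}\int\theta e^{-iqx}$. Thus $\hat G\ge0$.

Finally, apply Lemma 4 to $Y(x)e^{-iqx}$. For $q\ne0$, translation invariance supplies the required rotation invariance. Replacing $Y$ by $\theta$ through (19), and $\hat G_L$ by $\hat G$, gives (18). ∎

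The leading term in (18) is nontrivial. Suppose, for example, that $\|g'\|<\|g\|$, so that the initial spectrum lies mainly in the unstable band, and that $\epsilon$ is small. The mean of $\frac12\theta_x^2-\frac12\theta^2+\frac14\theta^4$ is then negative initially and cannot increase. Hence $G(0,t)>0$, and $F(\cdot,t)\not\equiv0$ at every time.

### B. The saturated pattern

For $\kappa\in\mathbb R$ and $\Lambda>0$, define the Gaussian envelope

$$
A(X)=\Lambda^{-1/2}\sum_{k\in\kappa+2\pi\mathbb Z/\Lambda}\zeta_k\,e^{-k^2/2+ikX}, \tag{20}
$$

with independent standard complex Gaussian variables $\zeta_k$.

On the ring we take $\Lambda=L/l$ and $\kappa=(q-q_m)l$, for any allowed $q$. We set $\zeta_k=\xi_{q_m+k/l}$ whenever $q_m+k/l>0$, and choose the other $\zeta_k$ independently. For $\Lambda\ge\Lambda_0>0$, the variance of $A(X)$ lies between two positive constants. In this subsection and the next, constants may depend on $\Lambda_0$.

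**Theorem 2.** *Let $a<7/9$ and $\epsilon\to0$. Take any sizes $L=L(\epsilon)\ge\Lambda_0l$ and any times $s_\epsilon=o(l)$. Then, uniformly in $x$,*

$$
\mathbb E\sup_{|s|\le s_\epsilon}\Big|\theta(x,T+s)-\Psi\big(e^{\omega_ms}A(x/l)e^{iq_mx}\big)\Big|^2\to0 . \tag{21}
$$

No upper bound on $L$ is required.

*Proof.* By stationarity we may take $x=0$. Choose $\tau_0$ and $R$ with

$$
s_\epsilon+\ln l\ll\tau_0\ll R\ll l,
$$

and put $t_0=T-\tau_0$. We verify the hypotheses of the Proposition with probability tending to one.

Let $v$ solve the linearization of (1) with the data (17). It satisfies (1) with residual $\Gamma v^3$, and $\mathbb Ev^6\le C(\epsilon e^{\omega_mt})^6$. Lemma 2(i) and (3) give

$$
L^{-1}\,\mathbb E\|\theta(t_0)-v(t_0)\|_{-1}^2\le C(\epsilon e^{\omega_mt_0})^6\le Cl^3e^{-6\omega_m\tau_0}.
$$

Put $z=\Gamma^{-1}(\theta-v)$. By stationarity the left side equals $\mathbb E(az^2+z_x^2)$. On the line, $\|\rho\Gamma z\|_{-1}\le C(\|\rho z\|+\|\rho z_x\|)$. Therefore

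$$
\mathbb E\|\rho[\theta(t_0)-v(t_0)]\|_{-1}^2\le Cl^3e^{-6\omega_m\tau_0}. \tag{22}
$$

Apart from its zero mode, $v(t_0)={\rm Re}(Be^{iq_mx})$, where

$$
B(x)=e^{-\omega_m\tau_0}\Lambda^{-1/2}\sum_{q>0}\hat g(q)\,\xi_q\,e^{-(q^2-q_m^2)^2t_0+i(q-q_m)x}. \tag{23}
$$

The zero mode has size $\epsilon e^{at_0}\le Ce^{-cT}$, because $a<\omega_m$. Since $\tau_0=o(T)$, it can be absorbed in (22).

Write $k=(q-q_m)l$ and note that $q_m^2t_0/l^2\to1/8$. The factor $\hat g(q)e^{-(q^2-q_m^2)^2t_0}$ tends to $e^{-k^2/2}$ locally uniformly in $k$, and it is bounded by $Ce^{-k^2/9}$. Hence

$$
\mathbb E|e^{\omega_m\tau_0}B(0)-A(0)|^2\to0 . \tag{24}
$$

In particular, $\tau-\tau_0$ is bounded in probability. Markov's inequality and (22) then give the second condition in (9).

For complex $|x|<2l$,

$$
\mathbb E|le^{\omega_m\tau_0}B'(x)|^2\le C\Lambda^{-1}\sum_kk^2e^{-2k^2/9+4|k|}\le C .
$$

By the mean-value inequality, the same bound holds with the supremum over $|x|<l$ inside the expectation. Since $R\ll l$, the first condition in (9) follows.

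The times $T+s$ with $|s|\le s_\epsilon$ lie in the interval covered by (10), and $\tau/R\to0$ in probability. The bounded derivatives of $U$ make $\Psi(Z)$ Lipschitz in $\ln|Z|$ and $\arg Z$. Equations (10) and (24) thus give convergence in probability in (21). Both terms are bounded, so the convergence holds in mean square. ∎

For $1\ll s\ll l$, Theorem 2 says that

$$
\theta(x,T+s)\simeq\psi\big(q_mx+\arg A(x/l)\big). \tag{25}
$$

The locally periodic domains of Ref. [1] thus correspond to the regions over which the phase of $A$ is coherent.

### C. The scaling function

With $A$ given by (20), define

$$
\mathcal F(\kappa,\Lambda)=\mathbb E\left|\frac1\Lambda\int_0^\Lambda\frac{A(X)}{|A(X)|}\,e^{-i\kappa X}dX\right| . \tag{26}
$$

**Theorem 3.** *Let $a<7/9$ and $\epsilon\to0$, with $L\ge\Lambda_0l$, $s\to\infty$ and $s=o(l)$. Then, summing over allowed modes,*

$$
\sum_{0<q<2q_m}\Big|S(q,T+s,L)-\psi_1\,\mathcal F\big((q-q_m)l,\,L/l\big)\Big|^2\to0 . \tag{27}
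$$

*As $\Lambda\to\infty$, $\Lambda^{1/2}\mathcal F(\kappa,\Lambda)\to f(\kappa)$ uniformly in $\kappa$, where*

$$
f(\kappa)^2=\frac{\pi^{5/2}}8\sum_{j=0}^\infty\binom{2j}{j}^{2}\frac{e^{-\kappa^2/(2j+1)}}{16^{j}(j+1)\sqrt{2j+1}} . \tag{28}
$$

*For large $|\kappa|$, $f(\kappa)\sim\pi(8|\kappa|^3)^{-1/2}$.*

*Proof.* Put $N=A/|A|$. By Theorem 2, the mean square difference between $\theta(x,T+s)$ and

$$
\sum_{n\ {\rm odd}}\psi_n\vartheta_n(x),\qquad\vartheta_n(x)=N(x/l)^ne^{inq_mx},
$$

tends to zero. Each $\vartheta_n$ is $L$-periodic. Denote its Fourier coefficients by $\hat\vartheta_{n,q}$. By Parseval's identity and Jensen's inequality, it suffices to prove (27) for this series. The term $n=1$ gives exactly $\psi_1\mathcal F$.

For the other terms, Parseval's identity gives

$$
\sum_q\mathbb E|\hat\vartheta_{n,q}|^2\,|e^{i(q-nq_m)h}-1|^2=\mathbb E|N(h/l)^n-N(0)^n|^2 .
$$

The right side tends to zero uniformly for $0\le h\le1$, since $\mathbb E|A(h/l)-A(0)|^2\le Cl^{-2}$. Averaging over $h$ shows that the total weight of the modes with $|q-nq_m|\ge q_m$ tends to zero. For odd $n\ne1$, these include all $q\in(0,2q_m)$. As $\sum|\psi_n|<\infty$, (27) follows.

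To obtain (28), note that $A(X)e^{-i\kappa X}$ is complex white noise on a ring of length $\Lambda$, convolved with $(2\pi)^{-1/2}e^{-X^2/2-i\kappa X}$. Truncate this kernel to $|X|\le R/2$, with $R=\ln\Lambda$. The mean square change in the field is at most $Ce^{-cR^2}$.

A bound of the same form holds for the change in the phase. Indeed, two phases differ by at most $2|A-A'|/|A|$, and $\mathbb P(|A|<\delta)\le C\delta^2$. The truncation therefore changes $\Lambda^{1/2}\mathcal F$ by $o(1)$, and Lemma 4 applies to the truncated phase.

For two jointly circular complex Gaussian variables with correlation coefficient $\gamma\in[0,1]$, the covariance of their phases is given by the classical formula [10,16]

$$
\mathcal C(\gamma)=\frac\pi4\,\gamma\;{}_2F_1\!\left(\tfrac12,\tfrac12;2;\gamma^2\right)=\frac\pi4\sum_{j\ge0}\binom{2j}{j}^2\frac{\gamma^{2j+1}}{16^j(j+1)}\le\gamma .
$$

At separation $X$, the truncated field has correlation coefficient $e^{-i\kappa X}\gamma_R(X)$. The function $\gamma_R$ is independent of $\kappa$, tends to $e^{-X^2/4}$, and lies between $0$ and $Ce^{-X^2/4}$. Dominated convergence now gives, uniformly in $\kappa$,

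$$
\Lambda\mathcal F^2\to\frac\pi4\int\mathcal C(e^{-X^2/4})\,e^{-i\kappa X}dX .
$$

Integrating term by term yields (28).

For large $|\kappa|$ we use $\binom{2j}{j}^216^{-j}\sim1/(\pi j)$. The series becomes a Riemann sum in $j/\kappa^2$, and

$$
f^2\sim\frac{\pi^{3/2}}8\int_0^\infty\frac{e^{-\kappa^2/2j}}{j^2\sqrt{2j}}\,dj=\frac{\pi^2}{8|\kappa|^3}.\qquad∎
$$

Theorem 3 holds for every choice of $L(\epsilon)$, so we may take $L$ large enough for the error in (18) to be negligible. This identifies the scaling function of Ref. [1] for $1\ll s\ll l$:

$$
l^{-1/2}F(q_m+\kappa/l,\;T+s)\to\psi_1f(\kappa)\qquad\text{in }L^2_{\rm loc}(d\kappa). \tag{29}
$$

The peak has width of order $1/l$ and does not move or narrow during this interval. Saturation replaces the Gaussian tails of the linear theory by a power law.

## V. SMALL SYSTEMS

The function (26) also describes the breakdown of the $L^{-1/2}$ law. It never exceeds 1. As $\Lambda\to0$ with $\kappa=0$, the term $k=0$ dominates (20), and $\mathcal F(0,\Lambda)\to1$. By Parseval's identity the other allowed modes then lose all their weight. The crossover between a single Bragg peak and the law (18) therefore takes place at $L$ of order $l$.

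Below this size the Proposition guarantees a longer life for the periodic configuration.

**Theorem 4.** *Let $a<7/9$ and $\epsilon\to0$. Let $L=o(l)$ be a multiple of $2\pi/q_m$, possibly fixed, and let $s_\epsilon=o(l^2/L)$. Then, uniformly in $x$,*

$$
\mathbb E\sup_{0\le s\le s_\epsilon}\big|\theta(x,T+s)-\psi(q_mx+\arg\xi_{q_m})\big|^2\to0 . \tag{30}
$$

*Proof.* We repeat the proof of Theorem 2 with

$$
s_\epsilon+\ln l\ll\tau_0\ll l^2/L,\qquad t_0=T-\tau_0,\qquad R=\pi q_m^2t_0/L .
$$

We still have $\tau_0=o(T)$, and $R$ is of order $l^2/L$, so $\tau_0\ll R$. Equations (22) and (23) are unchanged.

The modes in (23) are now $q=q_m+p_j$, with $p_j=2\pi j/L$. Put $u_j=q_m^2p_j^2t_0/2$. For $j\ne0$ we have $|p_j|R\le u_j$ and $(q^2-q_m^2)^2t_0\ge2u_j$. Therefore

$$
\sup_{|x|<R}\Big(\big|e^{\omega_m\tau_0}\Lambda^{1/2}B(x)-\xi_{q_m}\big|+Re^{\omega_m\tau_0}\Lambda^{1/2}|B'(x)|\Big)\le C\sum_{j\ne0}|\xi_{q_m+p_j}|\,(1+u_j)e^{-u_j}.
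$$

The right side tends to zero in mean, because $u_j\ge cj^2l^2/L^2$.

This gives the first condition in (9). It also gives $\tau=\tau_0+O(\ln l)$ with probability tending to one, so the second condition follows from (22).

By (10), $\theta(0,T+s)$ is uniformly close to $\Psi(e^{\omega_ms}\Lambda^{-1/2}\xi_{q_m})$. The modulus of the argument diverges, because $\Lambda\to0$. Hence this value tends to $\psi(\arg\xi_{q_m})$. Boundedness and stationarity give (30). ∎

The guaranteed lifetime thus increases from the scale $[\ln(1/\epsilon)]^{1/2}$ in a large system to $\ln(1/\epsilon)/L$ in a small one.

The domain size can be compared with the value reported in Ref. [1], where the correlation length is $2\pi$ divided by the half-width of the peak. The leading term of (28) gives $f$ a half-width $\sqrt{2\ln2}\approx1.2$, which the other terms increase slightly. That length is therefore about $5l$. The mode amplitudes used in Ref. [1] correspond, at $L=128$, to $\epsilon\approx2\times10^{-3}$. Equation (3) then gives $l\approx10$ and a correlation length near 50, close to the reported value. The agreement is only indicative, since $\ln(1/\epsilon)$ is moderate and the initial phases and amplitudes there are not Gaussian.

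Theorems 2 and 4 bound the lifetime from below only, and we have not proved that these time scales are sharp. Once rolls begin to disappear, Theorem 1 continues to hold up to $t=L^{1/5}$, but we do not have $F$ in explicit form.
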